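\documentclass[onecolumn,amsmath,amssymb,prl]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{times}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ii{\mathrm{i}}
\def\eps{\varepsilon}
\def\half{\tfrac12}

\begin{document}

\title{Exact real-space entanglement spectra of interacting Luttinger liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, for two interacting critical lattice models, that the low-lying entanglement spectrum of a block is the energy spectrum of a boundary conformal field theory. The proof covers open and periodic chains. The scaling dimension $\eta$ varies continuously with the filling, and together with the XX chain the models realize every value $0<\eta<2$. Each low-lying level is obtained explicitly, up to an error that decays as a power of the system size $L$. This determines the boundary condition at the entanglement cut, the width of the strip, and the finite-size corrections to all orders in $1/\ln L$. As an application we show that the usual estimate of $\eta$ from the spectrum, once symmetrized, has an error of order $(\ln L)^{-3}$, and we reduce this to $(\ln L)^{-5}$.
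\end{abstract}

\maketitle

{\em Introduction.---}
The entanglement spectrum (ES) of a block $A$ is the set of numbers $\xi$ for which $e^{-\xi}$ is an eigenvalue of the reduced density matrix $\rho_A$~\cite{Li2008}. In a chain described by a conformal field theory (CFT), the leading entanglement entropy~\cite{Holzhey1994,Calabrese2004} and the coarse-grained density of levels~\cite{Calabrese2008} depend only on the central charge $c$. L\"auchli~\cite{Lauchli2013} found numerically that the lowest levels reveal much more: they form the spectrum of a {\em boundary} CFT. For Luttinger liquids he observed
\be
\xi-\xi_{\min}\propto \eta\,(\delta N_A)^2+l ,\qquad l=0,1,2,\dots,
\label{eq:conj}
\ee
where $\delta N_A$ is the excess particle number in the block and level $l$ has multiplicity $p(l)$, the number of partitions of $l$. He used this to measure the scaling dimension $\eta$, and he asked for a derivation and for an account of the finite-size corrections.

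A field-theoretic explanation followed~\cite{Ohmori2015,Cardy2016}. If a small disc around each cut is removed and a conformal boundary condition is imposed on it, then
\be
-\ln\rho_A=\frac{2\pi^2}{W}\Big(\hat L_0-\frac{c}{24}\Big)+\frac{cW}{12}+\mathrm{const},\qquad W\sim\ln L .
\label{eq:CT}
\ee
That a lattice cut acts in this way is an assumption, and the argument does not fix the boundary condition, the cutoff in $W$, or the corrections. In interacting chains these questions have been studied numerically~\cite{Laflorencie2014,Roy2020,Roy2025,Yang2026}. Exact spectra are available for gapped integrable chains~\cite{Peschel1999} and for free fermions. In the latter case the single-particle levels obey a known quantization rule~\cite{Slepian1978,DIK,Susstrunk2012,Eisler2013}, which has been carried over to finite chains~\cite{Eisler2018}. For Eq.~\eqref{eq:conj} this settles the single value $\eta=1/2$. We know of no derivation from a lattice Hamiltonian at any other value.

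In this paper we prove Eqs.~\eqref{eq:conj} and \eqref{eq:CT}, as statements about the low-lying spectrum, for lattice models covering all $0<\eta<2$. Both follow from a sharper formula that resums all logarithmic corrections. The models are related to free fermions by a nonlocal map, which does not preserve the bipartition. Our key observation is that each particle number sector of $\rho_A$ is still a sector of a Slater determinant, with a defect at the cut and with a cut {\em position} that depends on the sector. The motion of the cut produces $\eta\neq1/2$, and the defect produces a phase shift that we compute exactly.

We first define the models and state the result. We then reduce each sector to a single-particle problem, which is solved in the Appendix, and assemble the many-body levels. Finally we discuss the measurement of $\eta$ and the CFT interpretation.

{\em Setup.---}
We consider $N=nL$ bosons on $L$ sites, with open (OBC) or periodic (PBC) boundary conditions and the Hamiltonian
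\be
H=-\sum_{\langle i,j\rangle}\Pi\,(\phi_i^\dagger\phi_j+h.c.)\,\Pi .
\label{eq:H}
\ee
Here $\phi_j$ lowers the occupation of site $j$ with unit amplitude and annihilates the empty site. The projector $\Pi$ keeps any two particles at least $1-\sigma$ sites apart. There are three cases:
\begin{itemize}
\item $\sigma=1$ (no constraint) is the phase model, the strong coupling limit of the $q$-boson chain~\cite{Bogoliubov}.
\item $\sigma=0$ is the XX chain.
\item $\sigma=-1$ is the $t$--$V$ chain at $V=\infty$, i.e.\ the Ising limit of the XXZ chain at nonzero magnetization~\cite{GomezSantos,Cheong2009}.
\end{itemize}
We set
\be
\nu=\frac{n}{1+\sigma n},\qquad r=1-\sigma\nu=\frac1{1+\sigma n},\qquad \eta=\frac{r^2}{2}.
\ee
For $0<\nu<1$ these chains are Luttinger liquids with parameter $K=1/(2\eta)=(1+\sigma n)^2$~\cite{Bogoliubov,GomezSantos}. We use this fact only to interpret the result. The phase model covers $0<\eta<1/2$ and the $t$--$V$ chain covers $1/2<\eta<2$.

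The block is $A=\{1,\dots,L_A\}$, and $s$ is the number of cuts: $s=1$ for OBC and $s=2$ for PBC. We study the ground state as $L\to\infty$, with $\nu$ and $L_A/L$ in a compact subset of $(0,1)$. The letters $C$ and $\alpha$ denote positive constants that depend only on this subset and may change from line to line.

{\em The entanglement spectrum.---}
The result is expressed through one phase function,
\begin{align}
\vartheta(\eps)&=\frac{w\,\eps}{2\pi}-\arg\Gamma\Big(\frac12+\frac{\ii\eps}{2\pi}\Big)+\delta(\eps),\qquad
\delta(\eps)=-\arctan\Big[\cot\frac{\pi r}{2}\,\tanh\frac{r\eps}{2}\Big],
\label{eq:theta}\\
w&=\ln\Big[\frac{2\sin\pi\nu}{r}\;\frac{2L}{s\pi}\sin\frac{\pi L_A}{L}\Big].
\label{eq:w}
\end{align}
For large $L$, $\vartheta$ is odd and increasing on $|\eps|\le\ln L$. Let $\eps(u)$ be the solution of $s\vartheta(\eps)=\pi u$ in this range, and let
\be
\Xi(q)=\sum_{j\ge0}\sum_\pm\ln\big[1+e^{-\eps(j+1/2\pm q)}\big],
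\label{eq:Xi}
\ee
where terms with undefined $\eps$ are omitted. To the sector with $N_A$ particles in the block we assign the charge
\be
q=r\,(N_A-\bar N),\qquad
\bar N=\begin{cases} nL_A & \text{(PBC)},\\[2pt]
\dfrac N2+\Big(L_A-\dfrac L2\Big)\dfrac{2N+1}{2L+2-3\sigma} & \text{(OBC)}.\end{cases}
\label{eq:q}
\ee

\medskip\noindent{\bf Theorem.} {\em The levels can be labeled by $N_A$ and an integer partition $\Lambda=(\Lambda_1\ge\Lambda_2\ge\dots)$ so that the following holds for every fixed $R$ and large $L$.

(i) Each label with $|q|+|\Lambda|\le R$ occurs exactly once, and its level is
\be
\xi=-\ln r+\Xi(q)+\sum_{i\ge1}\big[\eps(q+\Lambda_i-i+\half)-\eps(q-i+\half)\big]+O(L^{-\alpha}).
\label{eq:main}
\ee

(ii) Let $\gamma$ be Euler's constant and
\be
W=s\Big[w+\gamma+2\ln2-\pi r\cot\frac{\pi r}{2}\Big].
\label{eq:W}
\ee
All other levels lie at least $(R/C-C)/W$ above the lowest one.

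(iii) The levels \eqref{eq:main} have a complete asymptotic expansion in $1/W$, which begins
\be
\xi=\frac{W}{12}+s\chi-\ln r+\frac{2\pi^2}{W}\Big[\eta\,(N_A-\bar N)^2+|\Lambda|-\frac1{24}+\lambda\, I(q,\Lambda)\Big]+O(W^{-6}).
\label{eq:exp}
\ee
Here $\chi=\frac2\pi\int_0^\infty[\vartheta'(\eps)-\vartheta'(0)]\ln(1+e^{-\eps})\,d\eps$ depends only on $r$, and}
\begin{align}
\lambda&=\frac{s\pi^2}{3W^3}\Big[7\zeta(3)-\pi^3r^3\,\frac{\cos(\pi r/2)}{\sin^3(\pi r/2)}\Big],\label{eq:lambda}\\
I(q,\Lambda)&=\frac{q^4}{4}-\frac{q^2}{8}+\frac{7}{960}+\sum_{i\ge1}\big[(q+\Lambda_i-i+\half)^3-(q-i+\half)^3\big].\label{eq:I}
\end{align}

\medskip
For $L_A=L/2$ and even $N$ we have $\bar N=N/2$ with either boundary condition. Since there are $p(l)$ partitions with $|\Lambda|=l$, Eq.~\eqref{eq:exp} then gives Eq.~\eqref{eq:conj}, and part (ii) excludes any further low-lying level. For $\sigma=0$ the phase shift $\delta$ vanishes, and $\vartheta$ reduces to the free-fermion phase of Refs.~\cite{Slepian1978,DIK,Susstrunk2012,Eisler2013,Eisler2018}.

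{\em Particle number sectors.---}
Order the particles as $x_1\le\dots\le x_N$ and apply the standard shift~\cite{Bogoliubov,GomezSantos}
\be
y_j=x_j+\sigma(j-1).
\ee
The constraint becomes $y_1<\dots<y_N$. For PBC we set $M=L+\sigma N$, and the constraint across the last bond is $y_N<y_1+M$. For OBC we set $M=2[L+1+\sigma(N-1)]$, and then $0<y_j<M/2$.

Let $V$ be the span of the $N'$ plane waves $e^{2\pi\ii jy/M}$ with $j=-\frac{N'-1}2,\dots,\frac{N'-1}{2}$. For PBC take $N'=N$ and an orthonormal basis $g_i$ of $V$. For OBC take $N'=2N+1$ and the odd functions $g_i\propto\sin(2\pi iy/M)$, $i=1,\dots,N$, normalized on $0<y<M/2$. The ground state is
\be
\Psi(x)=\det[g_i(y_j)].
\label{eq:Psi}
\ee
Indeed, the determinant solves the free hopping equation and vanishes on every configuration reached by a forbidden hop. For PBC it is proportional to $\prod_{i<j}\sin[\pi(y_j-y_i)/M]$, so it is invariant under the relabeling $x\to(x_2,\dots,x_N,x_1+L)$. In both cases it has a constant phase on the allowed configurations. By the Perron--Frobenius theorem it is the unique ground state.

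For OBC, $\|\Psi\|^2=1$. For PBC, $|\Psi|^2$ depends only on the gaps between particles. A given sequence of gaps can start at $L$ positions in $x$ and at $M$ positions in $y$, so $\|\Psi\|^2=L/M=r$.

Now fix $N_A$. (Resolving the nonlocal map by the number of particles in an interval is also the idea of the intervening-particle expansion for correlation functions~\cite{Cheong2009}.) The configurations of the block correspond bijectively to the $N_A$-element subsets of $A'$, and those of its complement to the $(N-N_A)$-element subsets of $B'$, where
\be
A'=\{1,\dots,L_A+\sigma(N_A-1)\},\qquad B'=\{L_A+1+\sigma N_A,\dots,L+\sigma(N-1)\}.
\ee
For $\sigma=1$, one site at each cut belongs to neither set. For $\sigma=-1$, one site at each cut (modulo $M$) belongs to both. If both copies of this site are occupied, the determinant vanishes, which is exactly the constraint across the cut. In all cases, therefore, the amplitudes in this sector are those of a Slater determinant on the {\em disjoint} union of $A'$ and $B'$.

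Its Schmidt decomposition is obtained as in Ref.~\cite{Klich2006}. Let $a$ and $b$ be the indicator functions of $A'$ and $B'$ modulo $M$, and let $T_{ij}=\langle g_i,(a+b)g_j\rangle$. Let $\mu_0\ge\mu_1\ge\dots$ be the eigenvalues associated with the Rayleigh quotient
\be
\frac{\langle g,a\,g\rangle}{\langle g,(a+b)\,g\rangle}
\label{eq:Rayleigh}
\ee
on the span of the orbitals. Diagonalize numerator and denominator together. The new orbitals have the form $\sqrt{\mu_i}\,g_i^A+\sqrt{1-\mu_i}\,g_i^B$, with orthonormal $g_i^A$ on $A'$ and $g_i^B$ on $B'$, and the change of basis contributes a factor $\sqrt{\det T}$. Expanding the determinant gives the exact eigenvalues of $\rho_A$ in this sector:
\be
e^{-\xi}=\frac{\det T}{\|\Psi\|^2}\prod_{i\in S}\mu_i\prod_{i\notin S}(1-\mu_i),\qquad |S|=N_A .
\label{eq:Schmidt}
\ee

{\em Single-particle levels.---}
Both geometries lead to the same problem on a ring of $M$ sites. For OBC we extend $a$ and $b$ evenly under $y\to-y$. Their values at $y=0$ and $M/2$ are immaterial, since odd functions vanish there. After a translation there is an interval $\{1,\dots,m\}$ such that $(a,b)=(1,0)$ in its interior and $(a,b)=(0,1)$ outside it. On its two end sites,
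\be
(a,b)=(0,0),\ (1,0),\ (1,1)\qquad\text{for}\qquad\sigma=1,\ 0,\ -1 .
\ee
The distance between the cuts, $D=m-|\sigma|$, is
\be
D=L_A+\sigma N_A\quad\text{(PBC)},\qquad D=2(L_A+\sigma N_A)+1-\sigma\quad\text{(OBC)}.
\label{eq:D}
\ee
The ratio $m/M$ stays in a compact subset of $(0,1)$ in {\em every} sector. For $\sigma=-1$ this is because neither part of the chain can exceed half filling by more than one particle.

Reflection about the center of the interval splits $V$ into even and odd parts $V^\pm$. PBC involve both parts and OBC only $V^-$. The projector on $V$ is
\be
P_{xy}=\frac{\sin\pi\nu(x-y)}{\pi\,d(x-y)},\qquad d(v)=\frac M\pi\sin\frac{\pi v}{M}.
\ee
In the single-particle problem, $\nu$ means $N'/M$ and $r$ means $1-\sigma\nu$. These agree with the earlier values up to $O(1/L)$.

The function $a+b$ equals $1-\sigma$ on the end sites and $1$ elsewhere, while $P_{11}=\nu$ and $P_{1m}=O(1/M)$. On each of $V^\pm$ the matrix $T$ thus has one eigenvalue $r+O(1/M)$, and all others equal $1$. Hence $T$ and $T^{-1}$ are bounded, and for both boundary conditions
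\be
\det T/\|\Psi\|^2=r+O(1/L).
\label{eq:pref}
\ee
We write the eigenvalues of \eqref{eq:Rayleigh} on $V^\pm$ as $1/(1+e^{\eps_i^\pm})$, with $\eps_0^\pm\le\eps_1^\pm\le\dots$ and infinite values allowed.

\medskip\noindent{\bf Lemma.} {\em Define $\vartheta$ by Eq.~\eqref{eq:theta} with $w=\ln[2d(m)\sin\pi\nu]$, and let $E=\alpha_0\ln M$ with a sufficiently small constant $\alpha_0>0$. Whenever
\be
\vartheta(\eps)=\pi\Big(i+\frac12-\frac{\nu D}{2}\mp\frac14\Big)
\label{eq:quant}
\ee
has a root in the window $|\eps|\le E$, this root equals $\eps_i^\pm+O(M^{-\alpha})$. The remaining levels satisfy $\sum e^{-|\eps_i^\pm|}=O(M^{-\alpha})$.}

\medskip
The proof is in the Appendix. The exact index $i$ and the bound on the remaining levels are both needed, because we must compare sectors that belong to different Slater determinants.

{\em Many-body levels.---}
We now prove the theorem. For PBC we merge the two parities, with $j=2i$ for $V^+$ and $j=2i+1$ for $V^-$. For OBC we set $j=i$. In both cases Eq.~\eqref{eq:quant} becomes
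\be
s\,\vartheta(\eps_j)=\pi\,(j+\half-N_A+q),
\label{eq:ladder}
\ee
with $q=N_A-\nu D$ for PBC and $q=N_A-\nu D/2+1/4$ for OBC. Inserting Eq.~\eqref{eq:D} gives Eq.~\eqref{eq:q}. This is where the interaction enters. Adding a particle to the block also moves the cut, so $q$ increases by $r=1-\sigma\nu$ rather than by one.

(i) Let $|q|\le W^{3/2}$. The parameters $w$ and $r$ of the lemma then agree with those of the theorem up to $O(W^{3/2}/L)$. Also $\eps(q)=O(W^{1/2})$ lies well inside the window. By Eqs.~\eqref{eq:Schmidt} and \eqref{eq:pref},
\be
\xi=-\ln r+\sum_{j\in S}\ln(1+e^{\eps_j})+\sum_{j\notin S}\ln(1+e^{-\eps_j})+O(1/L).
\label{eq:sum}
\ee
The lowest level of the sector has $S=\{0,\dots,N_A-1\}$. The window contains $O(W^2)$ levels, each known up to $O(L^{-\alpha})$. The terms outside it contribute $O(L^{-\alpha})$, both here and in Eq.~\eqref{eq:Xi}. Since $\eps(u)$ is odd, the two sums add up to $\Xi(q)+O(L^{-\alpha})$. A general set is $S=\{N_A-i+\Lambda_i\}_{i=1}^{N_A}$ for a unique partition $\Lambda$, and moving a particle from $j$ to $j'$ costs $\eps_{j'}-\eps_j$. This proves Eq.~\eqref{eq:main}.

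(ii) On $|\eps|\le\ln L$ we have $s\vartheta'=W/2\pi+O(\ln W)$, so the level spacing is $(2\pi^2/W)[1+o(1)]$. The function $\Xi$ is even, and telescoping gives $\Xi(q+1)-\Xi(q)=\eps(q+\half)+O(1/L)$. For $|q|\le1$, Eq.~\eqref{eq:EM} below gives $\Xi(q)-\Xi(0)=O(1/W)$. Therefore $\Xi(q)-\Xi(0)\ge(q^2/C-C)/W$ for $|q|\le W^{3/2}$. Adding a box to $\Lambda$ never lowers $\xi$, and each of the first $\lfloor W\rfloor$ boxes costs one level spacing. This proves (ii) for these sectors.

If $|q|>W^{3/2}$, every $S$ either contains at least $W^{3/2}-2$ positive levels or omits that many negative ones. The lemma still applies, with $w$ changed by $O(1)$, and Eq.~\eqref{eq:sum} gives $\xi\ge W^2/C$. This is far above $\Xi(0)=O(W)$.

(iii) The Taylor series of Eq.~\eqref{eq:theta} in $\kappa=\eps/2\pi$ is $s\vartheta=W\kappa-sB\kappa^3/3+O(\kappa^5)$, where $B$ is the bracket in Eq.~\eqref{eq:lambda}. For bounded $u$ its inverse is
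\be
\eps(u)=\frac{2\pi^2}{W}\big[u+\lambda u^3+O(W^{-5})\big].
\label{eq:epsu}
\ee
All derivatives of $\vartheta$ beyond the first are bounded uniformly in $L$. Hence $\ell(u)=\ln(1+e^{-\eps(u)})$ satisfies $\int|\ell^{(p)}|\,du=O(W^{1-p})$ for $p\ge2$, and the Euler--Maclaurin formula applies to Eq.~\eqref{eq:Xi} to every order. Using $\ell(-u)-\ell(u)=\eps(u)$, it gives
\be
\Xi(q)=2\int_{u\ge0}\ell(u)\,du+\int_0^q\eps(u)\,du-\frac{\eps'(q)}{24}+\frac{7\eps'''(q)}{5760}+O(W^{-6}).
\label{eq:EM}
\ee
With $du=s\vartheta'd\eps/\pi$, the first term is $W/12+s\chi+O(L^{-\alpha})$. Inserting Eq.~\eqref{eq:epsu} and $q^2/2=\eta(N_A-\bar N)^2$ yields Eq.~\eqref{eq:exp}. $\square$

{\em Measuring the scaling dimension.---}
Let $N_0$ be the integer closest to $\bar N$, and let $\theta=N_0-\bar N$. We measure gaps from the lowest level of the sector $N_0$. As in Ref.~\cite{Lauchli2013}, $\Delta\xi(0,0)$ is the first gap within this sector and $\Delta\xi(0,\pm1)$ is the gap to the sector $N_0\pm1$. By Eq.~\eqref{eq:exp}, the ratio proposed there is
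\be
\Delta\xi(0,\pm1)/\Delta\xi(0,0)=\eta\,(1\pm2\theta)+O(W^{-3}).
\ee
It converges to $\eta$ only when $\theta\to0$, as it does for a symmetric bipartition with even $N$.

Averaging over the two signs removes this restriction. In units of $2\pi^2/W$ and with $q=r\theta$, the averaged gap is $\eta[1+\lambda(\eta+3q^2-\frac14)]$, while $\Delta\xi(0,0)=1+\lambda(3q^2+\frac14)$, both up to $O(W^{-5})$. So for every position of the cut,
\be
\bar\eta\equiv\frac{\Delta\xi(0,+1)+\Delta\xi(0,-1)}{2\,\Delta\xi(0,0)}=\eta\big[1+(\eta-\half)\lambda\big]+O(W^{-5}).
\label{eq:etabar}
\ee
There is no error of order $1/W$ or $1/W^2$.

The number $\lambda$ can be read off from the same spectrum. Let $\Delta_2$ be the mean gap of the two states with $|\Lambda|=2$ in the sector $N_0$. In the same units it equals $2+\lambda(6q^2+\frac72)$, so $\Delta_2/\Delta\xi(0,0)=2+3\lambda+O(W^{-5})$. Six levels of one wave function therefore give
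\be
\eta=\bar\eta\,\Big[1-\frac13\Big(\bar\eta-\frac12\Big)\Big(\frac{\Delta_2}{\Delta\xi(0,0)}-2\Big)\Big]+O(W^{-5}).
\label{eq:improved}
\ee

{\em CFT interpretation.---}
Without the term in $\lambda$, Eq.~\eqref{eq:exp} is Eq.~\eqref{eq:CT} with $c=1$. Its operator content is that of a compactified boson with free boundary conditions, for OBC and PBC alike. The fractional part of $\bar N$ is the marginal parameter of this pair of boundary conditions; its relation to lattice translations in the XXZ chain is discussed in Ref.~\cite{Yang2026}. The width \eqref{eq:W} has the chord-length form of Ref.~\cite{Cardy2016}, now with an explicit cutoff. The constant $s\chi$ is local to the cuts. The other constant, $-\ln r=\ln g^2$ with $g=K^{1/4}$, is the Affleck--Ludwig entropy~\cite{Affleck1991} of two free boundaries.

The first correction has relative order $W^{-3}$, as expected from a boundary operator of dimension four, and Eq.~\eqref{eq:I} shows how it splits the $p(l)$ multiplets. An operator of dimension three would contribute at order $W^{-2}$. This term is absent because $\vartheta$ is odd, although the interacting models have no particle-hole symmetry.

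To summarize, we have derived the boundary CFT structure of the ES, with all its logarithmic corrections, from interacting lattice Hamiltonians. The proof relies on the determinant form of their ground states. It does not cover the Bose-Hubbard chain, the XXZ chain at generic anisotropy, or the Potts chain. It also remains open whether Eq.~\eqref{eq:improved} removes the leading error in other Luttinger liquids, where a different combination of dimension-four operators may appear.

\bigskip
{\em Appendix: Proof of the lemma.---}
Write $k=\pi\nu$, $\kappa=\eps/2\pi$, $\mu=1/(1+e^\eps)$ and $u=x-\half$. Let $P^\infty_{xy}=\sin k(x-y)/[\pi(x-y)]$. For $1\le x,y\le m$ we have $|P_{xy}|\le C/(1+|x-y|)$ and $P_{xy}-P^\infty_{xy}=O(1/M)$. Set $\omega=1-b+e^\eps a$. This function vanishes outside the interval and equals $1/\mu$ in its interior. On the end sites it equals $1$, $1/\mu$, $e^\eps$ for $\sigma=1,0,-1$.

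In Steps 1--3 we construct approximate solutions of $f=\omega Pf$. We do so by joining the Wiener--Hopf solution on a half line (see also Ref.~\cite{Eisler2024}) to the ring version of the continuum modes of Ref.~\cite{Casini2009}. In these three steps each $O(\cdot)$ may contain a factor $e^{C|\eps|}$. Steps 4 and 5 show that no level is missed.

{\em Step 1: the half line.} Define real numbers $p_x$, with $p_x=0$ for $x\le0$, by
\be
G(z)=\sum_{x\ge1}p_xz^{x-1}=(1-e^{\ii k}z)^{-1/2-\ii\kappa}(1-e^{-\ii k}z)^{-1/2+\ii\kappa}.
\ee
On $|z|=1$, $P^\infty$ multiplies $G$ by the indicator $\mathbf 1_k$ of the arc $|\arg z|<k$. Using $1-e^{\ii t}=2\sin(t/2)\,e^{\ii(t-\pi)/2}$ for $0<t<2\pi$, one finds on both arcs
\be
(\mathbf 1_k-\mu)\,G=\mu\, e^{\nu\eps}\,z^{-1}(1-e^{-\ii k}/z)^{-1/2-\ii\kappa}(1-e^{\ii k}/z)^{-1/2+\ii\kappa}.
\ee
The right side contains only negative powers of $z$. Hence $(P^\infty p)_x=\mu p_x$ for $x\ge1$, and $(P^\infty p)_0=\mu e^{\nu\eps}$. These sums converge absolutely, since $p_x=O(x^{-1/2})$.

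Let $f^0_x=p_x+\beta p_{x-1}$ with $\beta=|\sigma|e^{(\sigma-\nu)\eps}$. Then $f^0=\omega P^\infty f^0$ on the half line, with the end site at $x=1$. For $x\ge2$ this is immediate. At $x=1$ it reads $\omega_1\mu(1+\beta e^{\nu\eps})=1$, which holds in all three cases.

Wrapping the Cauchy integral for $p_x$ around the two branch cuts of $G$ (Darboux's method) gives
\begin{align}
f^0_x&=\mathrm{Re}\big[Z\,u^{-1/2+\ii\kappa}e^{\ii ku}\big]+t_x,\qquad t_x=O(x^{-3/2}),\\
Z&=2\,(1+\beta e^{-\ii k})\,(2\sin k)^{-1/2+\ii\kappa}\,e^{\kappa(k-\pi/2)-\ii\pi/4}\big/\,\Gamma(\half+\ii\kappa).
\end{align}
The error constant is at most $Ce^{C|\eps|}$, because $\kappa$ enters only through imaginary powers and Gamma functions. For $\sigma=\pm1$ we have $\beta=e^{\sigma r\eps}$ and $\sigma\tan(k/2)=\cot(\pi r/2)$. In all cases, therefore,
\be
\arg(1+\beta e^{-\ii k})=-|\sigma|k/2+\delta(\eps),\qquad|\delta|<k/2 .
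\label{eq:arg}
\ee

{\em Step 2: the interior.} For $0<u<m$ let
\be
F(u)=d(u)^{-1/2+\ii\kappa}\,\big[d(m)/d(m-u)\big]^{1/2+\ii\kappa}.
\ee
We claim that, for $x\le (m+1)/2$ and with $v=y-\half$,
\be
\sum_{y=1}^mP_{xy}F(v)e^{\ii kv}=\mu F(u)e^{\ii ku}+O(1/x).
\label{eq:bulk}
\ee
After division by $e^{\ii ku}$, the summand is $F(v)[1-e^{2\ii k(v-u)}]/[2\pi\ii\,d(u-v)]$, which is analytic in $0<\mathrm{Re}\,v<m$. On the lines $v=\ii t$ and $v=m+\ii t$ we have $F=O(|t|^{-1/2})$ and $1/d(u-v)=O(1/x)$. By the Abel--Plana formula, the sum differs from the integral over $(0,m)$ by integrals along these lines with weight $1/(e^{2\pi|t|}+1)$. They are $O(1/x)$, because $k$ stays away from $\pi$.

Now let the path of integration pass above $v=u$. The term containing $e^{2\ii k(v-u)}$ can be moved onto the upper halves of the two lines, so it is also $O(1/x)$. What remains is $J_+$, where
\be
J_\pm=\frac1{2\pi\ii}\int_0^m\frac{F(v)\,dv}{d(u-v)}
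\ee
with the path above ($+$) or below ($-$) the pole. The residue gives $J_+-J_-=F(u)$.

Continue $F$ from the upper side of $(0,m)$. It changes sign under $v\to v+M$, as does $d$. Passing around either endpoint, it reaches the lower side as $-e^{-\eps}F$. The integrand is thus single valued on the cylinder $v\sim v+M$ slit along $[0,m]$, and it decays as $\mathrm{Im}\,v\to\pm\infty$. Its integral around the slit vanishes, which means $J_++e^{-\eps}J_-=0$. Hence $J_+=\mu F(u)$, proving Eq.~\eqref{eq:bulk}.

{\em Step 3: matching.} The modulus of $ZF(u)e^{\ii ku}$ is symmetric under $u\to m-u$. By Eq.~\eqref{eq:arg}, its phases at $u$ and $m-u$ add up to $2\vartheta+kD-\pi/2$. Its real part therefore has parity $\pm$ when $\eps$ solves Eq.~\eqref{eq:quant}. For such $\eps$ define
\be
f_x=\mathrm{Re}\big[ZF(u)e^{\ii ku}\big]+t_x\pm t_{m+1-x}\qquad(1\le x\le m),
\ee
and $f=0$ on the rest of the ring. By parity it suffices to bound the residual $\tau=f-\omega Pf$ on the left half of the interval.

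First, Eq.~\eqref{eq:bulk} and the bound $\sum_y y^{-3/2}/(1+|x-y|)=O(1/x)$ give $\tau_x=O(1/x)$.

Second, for $x\le m/4$ we compare with Step 1. For $y\le m/2$ we have $F(v)=v^{-1/2+\ii\kappa}[1+O(v/M)]$, and so $f_y-f^0_y=O(y^{1/2}/M)$. This difference contributes $O(M^{-1/2}\ln M)$ to $(Pf-P^\infty f^0)_x$. Replacing $P$ by $P^\infty$ for $y\le m/2$ contributes $O(M^{-1/2})$, and so do the terms with $y>m/2$ in either sum. Thus $\tau_x=O(M^{-1/2}\ln M)$.

Using the second bound for $x\le\sqrt M$ and the first bound elsewhere, we get $\|\tau\|=O(M^{-1/4}\ln M)$.

Let $g=Pf\in V^\pm$. Then $(b-e^\eps a)g=(1-\omega)g=g-f+\tau$, and $P(g-f)=0$. Hence
\be
P\,[\mu(a+b)-a]\,g=\mu P\tau .
\ee
For small $\alpha_0$ and $|\eps|\le E$ we also have $\|g\|\ge|g_1|=|f_1-\tau_1|/\omega_1\ge e^{-|\eps|}/C$, since $f_1=1+O(1/M)$. As $T^{\pm1}$ are bounded, the Hermitian matrix $T^{-1/2}PaPT^{-1/2}$ on $V^\pm$ has an eigenvalue within $Ce^{C|\eps|}M^{-1/4}\ln M$ of $\mu$. For small $\alpha_0$, each root of Eq.~\eqref{eq:quant} in the window is thus within $O(M^{-1/5})$ of a level of the right parity. Distinct roots give distinct levels, because their spacing is of order $1/w$.

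{\em Step 4: completeness for $\sigma=0$.} We show that these levels exhaust the sum of $h(\eps)=\mu(1-\mu)=1/[4\cosh^2(\eps/2)]$ over the spectrum. The exact sum over both parities is $\sum_{x\le m<y\le M}P_{xy}^2$. It is invariant under $m\to M-m$, so to evaluate it we take $m\le M/2$. Up to $O(1/M)$ it then equals
\be
\frac1{\pi^2}\sum_{1\le j\le M/2}\frac{\min(j,m)}{d(j)^2}\,(1-\cos2kj)=\frac{w+\gamma+1}{\pi^2}+O(1/M).
\label{eq:var}
\ee
To see this, note that $\min(j,m)/d(j)^2-1/j$ has size and total variation $O(1/M)$. Its oscillating sum is therefore $O(1/M)$. Its plain sum may be replaced by an integral, which equals $\ln[2d(m)/M]+1$ because $(d'/d)'=-1/d^2$. The terms $(1-\cos2kj)/j$ add $\ln(M/2)+\gamma+\ln(2\sin k)$.

The roots of Eq.~\eqref{eq:quant}, for both parities, are the zeros of $\cos(2\vartheta+km)$. The sum of $h$ over the roots in the window is thus
\be
\frac{\ii}{\pi}\oint h\,\vartheta'\tan(2\vartheta+km)\,d\eps ,
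\ee
taken around the rectangle $|\mathrm{Re}\,\eps|\le E$, $|\mathrm{Im}\,\eps|\le1$. We shift its vertical sides slightly so that they pass through zeros of the tangent. In the rectangle $\vartheta'=(w/2\pi)[1+o(1)]$. Consequently all poles are real, the tangent is bounded on the vertical sides, and it equals $\pm\ii+O(M^{-\alpha})$ on the horizontal sides. Since $h=O(e^{-E})$ on the vertical sides, the sum equals, up to $O(M^{-\alpha})$,
\be
\frac2\pi\int_{-\infty}^\infty h\,\vartheta'\,d\eps=\frac1{\pi^2}\Big[w-\int_{-\infty}^\infty h\;\mathrm{Re}\,\psi(\half+\ii\kappa)\,d\eps\Big],
\ee
where $\psi=\Gamma'/\Gamma$. Insert $\psi(z)=-\gamma+\int_0^\infty(e^{-t}-e^{-zt})(1-e^{-t})^{-1}dt$ and use $\int h\cos(\kappa t)\,d\eps=t/[2\sinh(t/2)]$. The last integral becomes $-\gamma+[t/(e^t-1)]_0^\infty=-\gamma-1$.

The result agrees with Eq.~\eqref{eq:var}. The levels not found in Step 3 therefore obey $\sum h=O(M^{-\alpha})$, and hence $\sum e^{-|\eps|}=O(M^{-\alpha})$. After decreasing $\alpha_0$, none of them lies in the window. The roots that leave the window add only $O(we^{-E})$ to this sum.

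It remains to fix the index. In each parity sector the root labeled $i$ belongs to the level $i+i_0$, with one integer $i_0$ for the whole window. Since $\mu(\eps)+\mu(-\eps)=1$ and $\vartheta$ is odd, the midpoint rule shows that the eigenvalues on $V^\pm$ add up to $i_0+\nu m/2\pm\frac14+o(1)$. Their exact sum is
\be
\frac12\sum_{x=1}^m(P_{xx}\pm P_{x,m+1-x})=\frac{\nu m}2\pm\frac14+O(1/M).
\ee
Here we summed by parts to replace $d(j)$ by $j$, and used that $\sin(kj)/(\pi j)$ sums to $\half$ over the even integers and over the odd integers. Hence $i_0=0$.

{\em Step 5: completeness for $\sigma=\pm1$.} Let $X$, $Y$ and $U$ be the squared norms of $g$ on the interior of the interval, on its exterior and on its end sites. The quotient \eqref{eq:Rayleigh} equals $X/(X+Y)$ for $\sigma=1$ and $(X+U)/(X+Y+2U)$ for $\sigma=-1$. Both lie between $X/(X+Y+U)$ and $(X+U)/(X+Y+U)$.

By the min-max principle, $\eps_i^\pm$ thus lies between the levels with the same index and parity of the $\sigma=0$ problems with lengths $m$ and $m-2$. The bound on the levels outside the window follows from Step 4. Inside the window, Step 4 shows that these brackets have width $k$ in the variable $\vartheta-\delta$ and are separated by gaps of width $\pi-k$, up to $O(M^{-\alpha})$. Since $D=m-1$ and $|\delta|<k/2$, the root labeled $i$ lies in the $i$th bracket, to the same accuracy. The level that Step 3 places next to this root can therefore only be $\eps_i^\pm$. $\square$

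\end{document}
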